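\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\nm}{\mathsf{n}}
\newcommand{\ins}[1]{\boxed{#1}}

\begin{document}

\title{The Undecidability of Deduction for Convergent Variable-Lifting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deduction problem asks whether an intruder can compute a given message
from known ones, modulo a rewrite system. It is decidable for convergent
systems whose rules return a subterm. Recently Damanik and Tiu have
considered rules that lift a variable, or a subterm, inside a context which
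is kept, and asked whether deduction is decidable for these two classes. This
paper answers both questions negatively, with fixed linear systems and a
single known message. Both answers come from a confluent system on words in
which each rule erases one letter after inspecting at most two letters on each
side. We show that these contexts cannot be shortened: right divisibility for
convergent erasing systems is decidable in polynomial time when all left
contexts, or all right contexts, have length at most one.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to determine whether \emph{deduction}, the basic
decision problem in the symbolic analysis of security protocols, can be solved
for rewrite systems that do nothing but remove one piece of a term: the
\emph{lifting systems}.

In this analysis the messages are terms, and the cryptographic primitives are
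described by a convergent rewrite system. Abadi and Cortier \cite{AC} showed
that deduction is decidable when every right-hand side is a subterm of the
left-hand side, and more generally for locally stable theories. Several
primitives, such as blind signatures, call for rules that remove a layer from
the inside of a term. Bunch et al.\ \cite{BSEMR} obtained decidability for a
class of such systems, the contracting ones, and undecidability for the larger
class of graph-embedded ones.

Damanik and Tiu \cite{DT} approached the problem through unary signatures,
where terms are words and deduction is right divisibility in a monoid. They
proved that right divisibility is decidable for convergent
\emph{suffix-erasing} systems, whose rules have the form $\ell w\to\ell$. On
terms such a rule becomes a \emph{variable-lifting} rule, a special case of a
\emph{subterm-lifting} rule. They asked whether deduction is decidable for
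convergent variable-lifting systems, and for convergent subterm-lifting
systems \cite[Open Questions 6.4 and 6.5]{DT}.

An erasing rule, read backwards, inserts a word in a given context. Grammars
with such rules were introduced by Galiukschov \cite{Gal}, and they represent
all recursively enumerable languages up to morphisms and inverse morphisms
\cite{MPS}. The idea there is to leave used symbols in place and to copy the
useful ones past them, and we borrow it. In the erasing direction one finds
the clearing restarting automata of \v{C}erno and Mr\'az \cite{CM}. Neither
definition requires confluence. For our purpose confluence has to hold on
\emph{all} words, including those that encode nothing, and an erasing rule
cannot write a state or an error symbol to enforce it.

In this paper we show that both questions of Damanik and Tiu have a negative
answer. We give each letter a colour, together with the colours it expects to
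see around it. A letter may be erased only if its expectations are met and none
of its neighbours expects its colour. This condition makes any two applicable
rules commute. It also allows a letter to cause one insertion and never a
second one, so that we can simulate a moving head without rewriting any letter.
We complete the construction with an algorithm for short contexts, which
extends the decidability result of \cite{DT} and leaves no gap in the lengths
of the contexts.

The paper proceeds as follows. Section 2 recalls the problems; section 3
defines a machine that computes by insertions and has an explicit head; section
4 removes the head by means of colours; and section 5 derives the results,
first for words and then for terms.

\section{Erasing, lifting and deduction}

All alphabets, signatures and rewrite systems are finite. We write $\to^*$ for
reduction and $\leftrightarrow^*$ for conversion, and we call $x$ an
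\emph{ancestor} of $y$ when $x\to^*y$. Every rule below decreases the size.
Hence, by Newman's lemma, a system is convergent as soon as it is locally
confluent, that is, as soon as its critical pairs are joinable (see \cite{BN}).

\subsection{Erasing systems}

An \emph{erasing rule} is a triple of words $(\ell,w,r)$ with $w$ non-empty.
We write it
\[
  \ell\,\underline{w}\,r\;\to\;\ell\,r .
\]
An erasing system \emph{has contexts} $(m,n)$, where
$m,n\in\mathbb N\cup\{\infty\}$, when $|\ell|\le m$ and $|r|\le n$ in each of
its rules. The suffix-erasing systems are those with contexts $(\infty,0)$.

A word $u$ is a \emph{right divisor} of $v$ when $wu\leftrightarrow^*v$ for
some word $w$. If the system is convergent and $v$ is irreducible, this is the
same as $wu\to^*v$.

A \emph{redex} is an occurrence of the whole left-hand side of a rule, contexts
included.

\begin{definition}
An erasing system is \emph{separated} when each rule erases one letter and,
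whenever two redexes of a word erase different positions, neither of these
positions lies in the other redex.
\end{definition}

\begin{fact}\label{fact:sep}
A separated system is convergent.
\end{fact}

\begin{proof}
Two steps erasing the same position have the same result. If they erase
different positions, each leaves the redex of the other intact, and both
results reduce to the word in which the two positions are erased.
\end{proof}

\subsection{Lifting systems}

\begin{definition}
A term rewrite rule $l\to r$ is \emph{subterm-lifting} when $r$ is obtained
from $l$ by replacing one occurrence of a subterm $s$ with a proper subterm of
$s$. It is \emph{variable-lifting} when this proper subterm is a variable.
\end{definition}

A system is \emph{linear} when no variable occurs twice in the same side of a
rule.

If letters are read as unary symbols, a word $w=a_1\cdots a_k$ gives a term
$w(x)=a_1(\cdots a_k(x)\cdots)$. An erasing rule then becomes a linear
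subterm-lifting rule, which is variable-lifting when its right context is
empty. This translation preserves convergence.

\subsection{Deduction}

We fix a signature $\Sigma$, all of whose symbols are available to the
intruder, and a set of \emph{names}, which are extra constants occurring in no
rule. An instance of deduction consists of a finite set of \emph{secret} names
and of ground terms $t_1,\dots,t_k,t$. A \emph{recipe} is a term $\rho$ built
from $\Sigma$, the names that are not secret, and variables $x_1,\dots,x_k$.
The term $t$ is \emph{deducible} from $t_1,\dots,t_k$ when
\[
  \rho[t_1/x_1,\dots,t_k/x_k]\leftrightarrow^* t
\]
for some recipe $\rho$. In our instances $k=1$, and there is one secret name
$\nm$.

Right divisibility and deduction are both recursively enumerable. We will say
that a problem is \emph{r.e.-complete} when it is complete for this class under
many-one reductions; such a problem is undecidable.

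\section{Trail machines}

\subsection{Definition}

Let $J=\{-2,-1,1,2\}$. A \emph{trail machine} is given by an alphabet $B$, each
letter of which \emph{points} either left or right, and by a finite set of
instructions
\[
  (a_{-2},a_{-1},b,a_1,a_2;\,i)\in B^5\times J .
\]
We require that $a_i$ points right if $i<0$, and left if $i>0$.

A \emph{configuration} is a word over $B$ with one distinguished position, the
\emph{head}. The instruction above applies to a factor $a_{-2}a_{-1}a_1a_2$ in
which the head is on $a_i$. It inserts $b$ between $a_{-1}$ and $a_1$, and puts
the head on this new letter. No letter is ever changed or removed.

\subsection{Iterated transducers}

We will simulate the iteration of a deterministic transducer $T$ with alphabet
$\Gamma$, set of states $Q$, transition function $\delta:Q\times\Gamma\to Q$,
and output function $\lambda:Q\times\Gamma\to\Gamma^*$. We assume that the
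values of $\lambda$ have length at most two. There are an initial state $q_0$
and a state $q_f\neq q_0$ which is never left.

We extend $\delta$ to words, and write $T(\alpha)$ for the output produced on
$\alpha$ from $q_0$. We say that $T$ \emph{halts} on $\alpha$ when
$\delta(q_0,T^k(\alpha))=q_f$ for some $k\ge0$. The next fact is standard.

\begin{fact}\label{fact:transducer}
There is a transducer $T$ for which halting on a given non-empty word is
r.e.-complete.
\end{fact}

\begin{proof}
Fix a universal Turing machine. A cell of its tape holds a symbol and possibly
the state. Its next value is a function of its own value and of those of its
two neighbours; we extend this function arbitrarily to ill-formed triples. Let
$P$ be the set of pairs of cell values, and $\beta\in P$ the pair of blanks.
Let $g((a,b),(c,d))$ be the pair of the next values of $b$ and $c$ in the row
$abcd$. If $p_1\cdots p_k\in P^+$, surrounded by blanks, represents a
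configuration, then
\[
  g(\beta,p_1)\,g(p_1,p_2)\cdots g(p_{k-1},p_k)\,g(p_k,\beta)
\]
represents the next one.

Take $\Gamma=P\cup\{\$\}$, $Q=P\cup\{q_f\}$ and $q_0=\beta$. When $T$ reads
$p'\in P$ in state $p\in P$, it outputs $g(p,p')$; it then goes to $q_f$ if
$p'$ contains the halting state, and to $p'$ otherwise. When it reads $\$$ in
state $p\in P$, it outputs $g(p,\beta)\$$ and stays in $p$. In state $q_f$ it
outputs nothing. Then $T$ halts on $p_1\cdots p_k\$$ exactly when the Turing
machine halts from the corresponding configuration.
\end{proof}

We fix this transducer. Put $\Gamma_\varepsilon=\Gamma\cup\{\varepsilon\}$ and
$\lambda(q,\varepsilon)=\varepsilon$. For every $q\in Q$ and
$\gamma\in\Gamma_\varepsilon$ we choose a factorization
$\lambda(q,\gamma)=\lambda_1(q,\gamma)\lambda_2(q,\gamma)$ with both factors in
$\Gamma_\varepsilon$.

\subsection{A universal trail machine}

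The alphabet $B$ of the machine $M$ consists of two markers $\lm$ and $\rmk$,
and of all triples
\[
  x=(\varphi,q,\gamma)\in\{R_1,R_2,L_1,L_2\}\times Q\times\Gamma_\varepsilon .
\]
We call $\varphi$ the \emph{phase} and $q$ the \emph{state} of $x$, and we write
$\gamma_x$ for its third component. A triple is \emph{final} when its state is
$q_f$. The marker $\rmk$ and the triples of phase $R_1$ or $R_2$ point right;
the other letters point left.

The instructions are listed below. The head is on $\hat y$ and the inserted
letter is boxed. The letters $y,x,s$ range over triples, $q$ is the state of
$y$, and the letters of the instruction that are not shown are arbitrary.
\[
\begin{array}{cccl}
 & \text{phase of }y & \text{insertion} & \text{inserted letter }b\\[3pt]
(1) & L_2 & \lm\ \ins{b}\ \hat y & (R_1,\ q_0,\ \lambda_1(q_0,\gamma_y))\\[3pt]
(2) & R_1 & \hat y\ x\ \ins{b} & (R_2,\ \delta(q,\gamma_x),\ \lambda_2(q,\gamma_x))\\[3pt]
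(3) & R_2 & \hat y\ s\ \ins{b}\ x & (R_1,\ q,\ \lambda_1(q,\gamma_x))\\[3pt]
(4) & R_2 & \hat y\ \ins{b}\ \rmk & (L_1,\ q_0,\ \varepsilon)\\[3pt]
(5) & L_1 & \ins{b}\ x\ \hat y & (L_2,\ q_0,\ \gamma_x)\\[3pt]
(6) & L_2 & \ins{b}\ s\ \hat y & (L_1,\ q_0,\ \varepsilon)
\end{array}
\]
At most one instruction applies to any configuration.

A \emph{row} is a word $\lm\lm\,x_1\cdots x_n\,\rmk\rmk$ in which $n$ is odd and
the $x_j$ are triples. Its \emph{content} is the word
$\gamma_{x_1}\gamma_{x_3}\cdots\gamma_{x_n}$; the triples of even index are
ignored. A configuration is \emph{ready} when it is a row with the head on
$x_1$, and $x_1$ has phase $L_2$.

For $\alpha=\alpha_1\cdots\alpha_k\in\Gamma^+$, let $K_\alpha$ be the ready
configuration with $n=2k-1$, $x_{2j-1}=(L_2,q_0,\alpha_j)$ and
$x_{2j}=(L_2,q_0,\varepsilon)$. Its content is $\alpha$.

\begin{lemma}\label{lem:trail}
If $T$ halts on $\alpha$, then $M$ reaches from $K_\alpha$ a configuration
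ending with $y\,\rmk\rmk$, where $y$ is final. Otherwise no configuration
reachable from $K_\alpha$ contains a final letter.
\end{lemma}

\begin{proof}
Start from a ready configuration with triples $x_1\cdots x_n$ and content
$\omega$. The machine uses (1), and then (2) and (3) in alternation. It inserts
one letter in every gap, from left to right, and after $n+1$ steps the triples
are
\[
  y_0\,x_1\,y_1\,x_2\cdots x_n\,y_n ,
\]
with the head on $y_n$. For odd $j$, let $p_j$ be the state of $T$ after reading
$\gamma_{x_1}\gamma_{x_3}\cdots\gamma_{x_{j-2}}$, so that $p_1=q_0$. By
induction on the odd $j\le n$,
\[
  y_{j-1}=(R_1,\ p_j,\ \lambda_1(p_j,\gamma_{x_j})),\qquad
  y_j=(R_2,\ p_{j+2},\ \lambda_2(p_j,\gamma_{x_j})).
\]
The $y_j$ occupy the odd indices of the new row, so its content is $T(\omega)$.
The state of $y_n$ is $\delta(q_0,\omega)$. Since $q_f$ is never left, $y_n$ is
final as soon as one of the $y_j$ is.

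The machine now uses (4), and then (5) and (6) in alternation. It inserts one
letter in every gap, from right to left. Each $y_j$ receives
$(L_1,q_0,\varepsilon)$ on its right and $(L_2,q_0,\gamma_{y_j})$ on its left.
None of these letters is final, and the result is a ready configuration with
content $T(\omega)$.

As $K_\alpha$ contains no final letter, the lemma follows by repeating these two
sweeps.
\end{proof}

\section{Definition of the erasing system}

We look for a separated system that runs $M$ backwards. A word has no
distinguished position, and a letter cannot be modified when the head leaves it.
The head must therefore be recognized from its surroundings.

\subsection{Colours and expectations}

Let $C=\{1,\dots,17\}$ and
\[
  A=B\times C\times(C\cup\{0\})^J .
\]
For $z\in A$ we write $\bar z$, $c_z$ and $e_z$ for its three components: the
\emph{underlying letter}, the \emph{colour} and the \emph{expectation}. We think
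of $e_z(j)$ as the colour that $z$ expects at offset $j$. An expectation of $0$
is never met. The letter $z$ points in the same direction as $\bar z$, and it is
final when $\bar z$ is.

\begin{definition}
In a word over $A$, the \emph{front} of an occurrence of $z$ consists of the
positions at offsets $1,2$ if $z$ points right, and $-1,-2$ if it points left.
The occurrence is \emph{armed} when, for both of these offsets $j$, there is a
letter at offset $j$ and its colour is $e_z(j)$.
\end{definition}

\subsection{The rules}

\begin{definition}\label{def:rules}
The system $S_0$ over $A$ consists of all rules
\[
  z_{-2}\,z_{-1}\,\underline{z}\,z_1\,z_2\;\to\;z_{-2}\,z_{-1}\,z_1\,z_2
\]
such that
\begin{itemize}
\item[\textup{(a)}] $e_z(j)=c_{z_j}$ for all $j\in J$;
\item[\textup{(b)}] $c_z\neq e_{z_j}(k)$ for all $j,k\in J$;
\item[\textup{(c)}] for some $i\in J$, the tuple
 $(\bar z_{-2},\bar z_{-1},\bar z,\bar z_1,\bar z_2;\,i)$ is an instruction of
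 $M$, and $z_i$ is armed in the word $z_{-2}z_{-1}z_1z_2$.
\end{itemize}
The system $S$ over $A\cup\{\#\}$, where $\#$ is a new letter, consists of $S_0$
and of the rules $z\,\underline{\#}\to z$ for all final $z\in A$.
\end{definition}

In (c) the letter $z_i$ points towards the middle, so its front lies inside
$z_{-2}z_{-1}z_1z_2$. Whether it is armed is therefore the same in this word and
in any word containing it as a factor.

\begin{lemma}\label{lem:sep}
The system $S$ has contexts $(2,2)$ and is separated. In particular it is
convergent.
\end{lemma}

\begin{proof}
Take two redexes of an arbitrary word, erasing positions $p\neq p'$, and suppose
that $p'$ lies in the first redex.

Suppose that both rules are in $S_0$. Then $p'-p\in J$. Let $z$ and $z'$ be the
letters at $p$ and $p'$. Condition (a) for the second rule gives
$e_{z'}(p-p')=c_z$, which contradicts (b) for the first.

Suppose that only the first rule is in $S_0$. Then the letter at $p'$ is $\#$,
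but no redex of $S_0$ contains $\#$.

Finally suppose that the first rule is $z\,\underline\#\to z$. Then $p'=p-1$ and
the letter at $p'$ is in $A$, so the second rule is in $S_0$. Its redex contains
the position $p'+1=p$, hence the letter $\#$, which is again impossible.
\end{proof}

\subsection{Ancestors of an initial word}

For $\alpha\in\Gamma^+$ we define a word $v_\alpha$ over $A$ whose underlying
word is that of $K_\alpha$. All its letters have colour $1$. The letter under
the head has $e(-2)=e(-1)=1$ and $e(1)=e(2)=0$, and all expectations of the
other letters are $0$.

The letter under the head points left, and it is the only armed letter of
$v_\alpha$. No letter of $v_\alpha$ can satisfy (a), and $\#$ does not occur, so
$v_\alpha$ is irreducible for $S$. Its last two letters are equal to
$d=(\rmk,1,\mathbf 0)$.

A word over $A$ with exactly one armed letter \emph{represents} a configuration:
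its underlying word, with the head on the armed letter.

\begin{lemma}[Simulation lemma]\label{lem:sim}
Every $S_0$-ancestor of $v_\alpha$ represents a configuration reachable from
$K_\alpha$. Every configuration reachable from $K_\alpha$ is represented by such
an ancestor.
\end{lemma}

\begin{proof}
The word $v_\alpha$ represents $K_\alpha$. Let $w$ represent a configuration
$K$. We compare one step in each direction; the lemma then follows by induction.

Suppose that $w'\to w$ by a rule of $S_0$, with the notation of
definition~\ref{def:rules}. By (c) the letter $z_i$ is armed in $w$, so it is the
head of $K$, and the instruction in (c) applies to $K$. It remains to see that
the inserted letter $z$ is the only armed letter of $w'$. It is armed by (a). Let
$y$ be any other occurrence in $w'$.
\begin{itemize}
\item If $z$ lies in the front of $y$, then $y$ is one of the $z_j$. By (b) it
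does not expect the colour of $z$, so it is not armed. This case includes
$y=z_i$, which points towards $z$.
\item Otherwise $y\neq z_i$, so $y$ is not armed in $w$. Its front holds the same
letters in $w'$ as in $w$, so it is not armed in $w'$.
\end{itemize}
Thus $w'$ represents the successor of $K$.

Conversely, suppose that $M$ makes a step from $K$ by inserting $b$. Let
$z_{-2}z_{-1}z_1z_2$ be the factor of $w$ around the place of insertion. Its
letters have sixteen expectations in all, so some $c\in C$ is not among them.
Insert $z=(b,c,e)$, where $e(j)=c_{z_j}$, and call the result $w'$. Conditions
(a) and (b) hold by construction, and (c) holds because the head of $K$ is armed.
So $w'\to w$, and by the first part $w'$ represents the successor of $K$.
\end{proof}

\section{Results}

\subsection{Right divisibility}

We set $u=\#\,d\,d$. Neither $u$ nor $S$ depends on $\alpha$.

\begin{theorem}\label{thm:div}
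The word $u$ is a right divisor of $v_\alpha$ modulo $S$ if and only if $T$
halts on $\alpha$. Hence right divisibility by a fixed word is r.e.-complete for
a fixed convergent system with contexts $(2,2)$ whose rules erase one letter.
\end{theorem}

\begin{proof}
Suppose that $T$ halts on $\alpha$. A rule of $S_0$ never erases one of the last
two letters of a word, so every $S_0$-ancestor of $v_\alpha$ ends with $dd$. By
lemmas~\ref{lem:trail} and~\ref{lem:sim}, one of these ancestors has the form
$w\,z\,dd$ with $z$ final. Then
\[
  w\,z\,u=w\,z\,\#\,dd\;\to\;w\,z\,dd\;\to^*\;v_\alpha .
\]

Conversely, suppose that $wu\leftrightarrow^*v_\alpha$. Since $S$ is convergent
and $v_\alpha$ is irreducible, $wu\to^*v_\alpha$. The letter $\#$ occurs in $wu$
and not in $v_\alpha$. Consider the last step of this reduction that erases a
$\#$. Its result contains a final letter and is an $S_0$-ancestor of $v_\alpha$.
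By lemmas~\ref{lem:sim} and~\ref{lem:trail}, $T$ halts on $\alpha$.

The last assertion follows from fact~\ref{fact:transducer} and
lemma~\ref{lem:sep}.
\end{proof}

\subsection{Shorter contexts}

We now show that two letters of context are needed on both sides. The proof
adapts the classical pushdown argument for confluent monadic systems (see
\cite{BO}).

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $m,n\in\mathbb N\cup\{\infty\}$. Consider right divisibility for convergent
erasing systems with contexts $(m,n)$, the system being part of the input. It is
decidable in polynomial time if $\min(m,n)\le1$, and r.e.-complete otherwise.
\end{theorem}

\begin{proof}
The second case is theorem~\ref{thm:div}. For the first, let $u,v$ be words over
the alphabet $X$ of the given system. We may assume that $v$ is irreducible,
since its normal form is reached in at most $|v|$ steps.

Suppose that $n\le1$. Consider a pushdown automaton whose stack is written with
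its top on the right. It may push the next input letter, or replace a left-hand
side at the top of the stack with the corresponding right-hand side. It accepts
when the input is exhausted and the stack is $v$. It has polynomial size. Its
stack is always a reduct of the input read so far, so every accepted word is an
ancestor of $v$.

To see that every ancestor is accepted, we check that the automaton can keep its
stack irreducible. Let $s$ be irreducible and let $a$ be a letter. A redex of
$sa$ must be a suffix, say $sa=s'\ell\,\underline w\,r$. As $w$ is non-empty,
$s'\ell$ is a prefix of $s$, and so it is irreducible. If $r$ is empty, the
result $s'\ell$ is irreducible. Otherwise $r=a$, the result is $(s'\ell)a$, and
we repeat the argument with the shorter word $s'\ell$ in place of $s$. Thus $sa$
can be normalized by steps at the top of the stack. By confluence, on an ancestor
of $v$ this computation ends with the stack $v$.

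The ancestors of $v$ are therefore generated by a context-free grammar computable
in polynomial time. When $m\le1$ the same holds: apply the argument to the mirror
image of the system, and reverse the grammar. In both cases it remains to test
whether this language meets the regular language $X^*u$, which takes polynomial
time.
\end{proof}

The case $(\infty,0)$ is the one shown decidable in \cite{DT}.

\subsection{Subterm-lifting systems}

\begin{corollary}\label{cor:subterm}
There is a convergent linear subterm-lifting system, over a signature consisting
of two unary symbols, for which deduction from one fixed message is
r.e.-complete.
\end{corollary}

\begin{proof}
Enumerate $A\cup\{\#\}$ as $a_1,\dots,a_N$, and define a morphism $\kappa$ into
$\{0,1\}^*$ by
\[
  \kappa(a_i)=00\,1^i\,0\,1^{N+1-i}.
\]
These codewords have the same length, end with $1$, and contain $00$ only as a
prefix. So no non-empty proper suffix of a codeword is a prefix of a codeword,
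and two occurrences of codewords in a binary word are equal or disjoint.

Let $\kappa(S)$ be the erasing system obtained by applying $\kappa$ to the rules
of $S$. Two overlapping redexes of $\kappa(S)$ are aligned on their codewords.
Hence every critical pair of $\kappa(S)$ is the image of a critical pair of $S$,
and $\kappa(S)$ is convergent. For the same reason $\kappa(v_\alpha)$ is
irreducible.

The right-hand sides of $S$ are non-empty, so an occurrence of the image of one
of them in a word $\kappa(y)$ is aligned as well. Therefore $x\to\kappa(y)$
implies $x=\kappa(y')$ for some $y'\to y$. It follows that $\kappa(u)$ is a right
divisor of $\kappa(v_\alpha)$ if and only if $u$ is a right divisor of
$v_\alpha$.

Now read $0$ and $1$ as unary symbols. Take the known message $\kappa(u)(\nm)$
and the target $\kappa(v_\alpha)(\nm)$. Conversion preserves the name at the
leaf of a term, so a successful recipe has the form $w(x_1)$. Such a recipe
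succeeds exactly when $w\,\kappa(u)\leftrightarrow^*\kappa(v_\alpha)$. We conclude
by theorem~\ref{thm:div}.
\end{proof}

\subsection{Variable-lifting systems}

A linear variable-lifting rule cannot inspect the term it lifts. Over a unary
signature this leaves no right context, and theorem~\ref{thm:dichotomy} applies.
With one binary symbol we can split the erasure of a letter into two steps. The
first inspects the context and marks the letter, by a lifting in a side branch.
The second removes the marked letter and needs no context.

Let $\Sigma$ consist of a binary symbol $\cons$, a unary symbol $\on$, a constant
$\off$, and one unary symbol for each letter of $A\cup\{\#\}$. We write
\[
  [t_1,\dots,t_k\mid t]=\cons(t_1,\cons(t_2,\dots\cons(t_k,t)\dots)),
\]
and we call the $t_j$ the \emph{entries} and the displayed occurrences of $\cons$
the \emph{spine}.

\begin{definition}
The system $V$ over $\Sigma$ has two kinds of rules. For each rule
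$a_1\cdots\underline{a_p}\cdots a_k\to a_1\cdots a_{p-1}a_{p+1}\cdots a_k$ of
$S$, it has the \emph{marking rule}
\begin{multline*}
  [a_1(\on(x_1)),\dots,a_p(\on(x_p)),\dots,a_k(\on(x_k))\mid x]\\
  \to\;[a_1(\on(x_1)),\dots,a_p(x_p),\dots,a_k(\on(x_k))\mid x],
\end{multline*}
which changes only the $p$-th entry. For each letter $a$, it has the
\emph{removal rule}
\[
  [a(\off)\mid x]\;\to\;x .
\]
\end{definition}

\begin{lemma}\label{lem:V}
The system $V$ is linear, variable-lifting and convergent.
\end{lemma}

\begin{proof}
A marking rule replaces $\on(x_p)$ with $x_p$, and a removal rule replaces its
whole left-hand side with $x$. So $V$ is linear and variable-lifting.

Every left-hand side has root $\cons$, so overlaps occur only along spines. The
entry of a removal rule does not unify with an entry of the left-hand side of a
marking rule, nor with the entry of another removal rule. Thus every critical
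pair comes from two marking rules. Their overlap is a term
$[b_1(\on(x_1)),\dots,b_h(\on(x_h))\mid x]$, and they correspond to two redexes
of $S$ in the word $b_1\cdots b_h$. If they mark the same entry, the two results
are equal. Otherwise, by lemma~\ref{lem:sep}, each marks an entry that the other
does not inspect, and the two steps commute.
\end{proof}

For a word $w=a_1\cdots a_k$ we set
\[
  \langle w\rangle=[a_1(\on(\off)),\dots,a_k(\on(\off))\mid\nm].
\]

\begin{theorem}\label{thm:variable}
The term $\langle v_\alpha\rangle$ is deducible from $\langle u\rangle$ modulo
$V$ if and only if $T$ halts on $\alpha$. Hence there is a convergent linear
variable-lifting system, with one binary symbol and all other symbols of arity at
most one, for which deduction from one fixed message is r.e.-complete.
\end{theorem}

\begin{proof}
By theorem~\ref{thm:div} and lemma~\ref{lem:V}, it suffices to show that
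$\langle v_\alpha\rangle$ is deducible exactly when $wu\to^*v_\alpha$ in $S$ for
some $w$.

A step $y\to y'$ of $S$ gives $\langle y\rangle\to^*\langle y'\rangle$, by a
marking followed by a removal. So if $wu\to^*v_\alpha$ with $w=a_1\cdots a_k$,
the recipe $[a_1(\on(\off)),\dots,a_k(\on(\off))\mid x_1]$ succeeds.

Conversely, let $\rho$ be a successful recipe. The term $\langle v_\alpha\rangle$
is irreducible, because $v_\alpha$ is irreducible and no entry has the form
$a(\off)$. Hence
\[
  \rho[\langle u\rangle/x_1]\;\to^*\;\langle v_\alpha\rangle .
\]
Write $\rho=[\rho_1,\dots,\rho_k\mid\rho_0]$, where $k\ge0$ and the root of
$\rho_0$ is not $\cons$. Reduction does not change the first symbol other than
$\cons$ on the rightmost branch of a ground term. In $\langle v_\alpha\rangle$
this symbol is $\nm$, which does not occur in $\rho$. So $\rho_0=x_1$.

Let $t_j$ be the normal form of $\rho_j[\langle u\rangle/x_1]$. By convergence,
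\[
  t=[t_1,\dots,t_k\mid\langle u\rangle]\;\to^*\;\langle v_\alpha\rangle .
\]
We view $t$ and its reducts as lists ending with $\nm$. The entries of $t$ are
irreducible, and a marking turns an irreducible entry $a(\on(s))$ into the
irreducible entry $a(s)$. So all steps of this reduction take place on the spine.
Each entry is eventually removed, in the form $a(\off)$, or survives as
$a(\on(\off))$. Therefore every entry in the reduction has the form
$a(\on^h(\off))$ with $h\ge0$.

For such a list, let $\pi$ be the word formed by the letters $a$ of its entries
with $h\ge1$. A removal does not change $\pi$, nor does the marking of an entry
with $h\ge2$. The marking of an entry with $h=1$ changes $\pi$ by one step of
$S$, since the entries inspected by the rule are consecutive and all have
$h\ge1$. For $t$ the word $\pi$ has the form $wu$, and for
$\langle v_\alpha\rangle$ it is $v_\alpha$. Thus $wu\to^*v_\alpha$.
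\end{proof}

Theorem~\ref{thm:variable} answers Open Question 6.4 of \cite{DT}, and hence Open
Question 6.5. By corollary~\ref{cor:subterm}, the answer to the latter is already
negative over unary signatures.

\section{Future works}

Theorem~\ref{thm:dichotomy} bounds the contexts uniformly over a system. It does
not cover mixed systems, in which each rule has a context of length at most one
on some side, the side depending on the rule. The pushdown argument then fails in
both directions, while our rules inspect two letters on both sides.

We have made no attempt to keep the systems small. It would also be useful to
know whether deduction is decidable for variable-lifting systems whose left-hand
sides are as shallow as those of the usual cryptographic primitives.

\appendix
\section{Example: four insertions}

Let $\alpha$ have one letter, so that $K_\alpha$ has a single triple $x$. The
first four steps of $M$ use the instructions (1), (2), (4) and (5). The table
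shows ancestors of $v_\alpha$ that represent the successive configurations.
Colours are written as superscripts and the armed letter carries a hat. The last
column gives the expectation $(e(-2),e(-1);e(1),e(2))$ of the armed letter.
\[
\begin{array}{ll}
\lm^1\ \lm^1\ \hat x^1\ \rmk^1\ \rmk^1 & (1,1;0,0)\\[2pt]
\lm^1\ \lm^1\ \hat y_0^2\ x^1\ \rmk^1\ \rmk^1 & (1,1;1,1)\\[2pt]
\lm^1\ \lm^1\ y_0^2\ x^1\ \hat y_1^3\ \rmk^1\ \rmk^1 & (2,1;1,1)\\[2pt]
\lm^1\ \lm^1\ y_0^2\ x^1\ y_1^3\ \hat y_2^4\ \rmk^1\ \rmk^1 & (1,3;1,1)\\[2pt]
\lm^1\ \lm^1\ y_0^2\ x^1\ \hat y_3^5\ y_1^3\ y_2^4\ \rmk^1\ \rmk^1 & (2,1;3,4)
\end{array}
\]
In the last word, each of $y_0$, $y_1$ and $y_2$ sees the colour $5$, which it
does not expect, so only $y_3$ can be erased. Once it is gone, $y_2$ sees
$(1,3;1,1)$ again and can be erased in turn. The reduction undoes the computation
one step at a time.

\end{document}
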